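\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
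\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\p}{\partial}
\newcommand{\lnd}{\mathrm{lnd}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}
\sloppy
\title[Derivations of noncommutative algebras]
{Lie algebras of locally finite derivations of noncommutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finitely generated associative algebra over an algebraically
closed field of characteristic zero, and let $\fh$ be a Lie algebra
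consisting of locally finite derivations of $A$. Chitayat, Daigle and Regeta
asked whether every finite subset of $\fh$ acts locally finitely on $A$.
This is known if $A$ is commutative. We give an affirmative answer for all
noetherian algebras, and all semiprime Goldie algebras, of finite
Gelfand--Kirillov dimension, in particular for the Weyl algebras. Moreover,
$\fh$ is then finite-dimensional and reductive modulo a solvable ideal of
locally nilpotent derivations. For general $A$ the answer is negative.
\end{abstract}
\subjclass[2020]{Primary 16W25, 17B65; Secondary 16P90, 17B30}
\keywords{Locally finite derivation, Lie algebra, Engel theorem, Kurosh
problem, Gelfand--Kirillov dimension, Weyl algebra}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
The ground field $\kk$ is algebraically closed and has characteristic zero.
By an algebra $A$ we mean an associative unital $\kk$-algebra; the terms
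``noetherian'' and ``Goldie'' refer to both sides. A subset
$S\subset\Der(A)$ is \emph{locally finite} if $A$ is a union of
finite-dimensional $S$-stable subspaces. A derivation $\p$ is locally finite
if $\{\p\}$ is, and \emph{locally nilpotent} if $A=\bigcup_m\ker\p^m$. As in
\cite{CDR26}, a Lie subalgebra $\fh\subset\Der(A)$ is \emph{weakly locally
finite} if all its finite subsets are locally finite.

The following version of the Kurosh problem was posed for arbitrary, not
necessarily commutative, algebras.

\begin{que}[{\cite[Section~1]{CDR26}}]\label{ques}
Let $\fh\subset\Der(A)$ be a Lie subalgebra consisting of locally finite
derivations. Is $\fh$ weakly locally finite?
\end{que}

Our main result answers this question for the usual algebras of polynomial
growth, and describes the structure of $\fh$. We write $\GK$ for the
Gelfand--Kirillov dimension.

\begin{thm}\label{main}
Let $A$ be a finitely generated algebra with $\GK A<\infty$ which is
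noetherian or semiprime Goldie. Let $\fh\subset\Der(A)$ be a Lie subalgebra
consisting of locally finite derivations. Then $\fh$ is weakly locally
finite, and its finitely generated subalgebras are finite-dimensional.
Furthermore, $\fh$ has a solvable ideal $\fn$ consisting of locally nilpotent
derivations such that $\fh/\fn$ is finite-dimensional and reductive.
\end{thm}

The theorem applies to every finitely generated domain of finite
Gelfand--Kirillov dimension. It covers the Weyl algebras, the rings of
differential operators on smooth affine varieties, the enveloping algebras of
finite-dimensional Lie algebras, the quantum groups of finite type, and all
their quotients. For prime algebras we obtain exact bounds.

\begin{thm}\label{bounds}
Let $A$ be a finitely generated prime Goldie algebra of Goldie rank $r$, with
$d=\lfloor\GK A\rfloor<\infty$.
\begin{itemize}
\item[$(a)$] Every Lie algebra consisting of locally nilpotent derivations of
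$A$ is solvable of derived length at most $d+\lceil\log_2r\rceil$.
\item[$(b)$] The ideal $\fn$ in Theorem \ref{main} can be chosen so that
$\fh/\fn$ has rank at most $d+r-1$.
\end{itemize}
Both bounds are attained for all $d$ and $r$.
\end{thm}

Some hypotheses on $A$ are needed. A counterexample to Question \ref{ques} on
a polynomial ring in infinitely many variables is given in
\cite[Section~4]{CDR26}. There are also counterexamples among finitely
generated domains. For countable $\kk$ they occur among finitely generated
domains of subexponential growth, and among finitely generated algebras of
finite Gelfand--Kirillov dimension; see Example \ref{exa:nil}.

Most of the earlier work concerns commutative algebras. Petravchuk and Sysak
\cite{PS17} studied Lie algebras consisting of locally nilpotent derivations,
in finite dimension and on the affine plane. For a finitely generated
commutative algebra, such Lie algebras are locally nilpotent by a theorem of
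Bezushchak, Petravchuk and Zelmanov \cite[Theorem~1.4]{BPZ24}. They are even
solvable, see Skutin \cite{Sku21}, Perepechko \cite[Corollary~3.4]{Per23},
and Belabbas \cite[Theorem~B]{Bel26}. The last result contains the
commutative case of Theorem \ref{bounds}(a).

For solvable $\fh$, Question \ref{ques} was answered by Zaidenberg
\cite{Zai26} on the affine plane, and in \cite{CDR26} for all finitely
generated algebras. Belabbas \cite[Theorem~A]{Bel26} removed the solvability
assumption for finitely generated commutative algebras, over any field of
characteristic zero. For positive characteristic see \cite{BP26}. On the
noncommutative side, certain Ore extensions of $\kk[x]$ are treated in
\cite{BBVS26} by classifying their locally finite derivations.

The proof in \cite{BPZ24} relies on polynomial identities, and the proof in
\cite{Bel26} on ideals of finite codimension. A Weyl algebra has neither. We
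use instead a chain condition on kernels of derivations, which allows us to
run the classical normalizer proof of Engel's theorem. We then pass to locally
finite derivations through a weight decomposition. The principle that local
finiteness turns into local nilpotence in nonzero extreme weights comes from
\cite{vdE92}, \cite{FZ05}, and \cite[Section~3.8]{Zai26}.

The paper is organized in the following way. In Section \ref{sec:red} we
reduce the problem to irreducible algebras of matrices over a skew field.
Section \ref{sec:lnd} deals with locally nilpotent derivations and
Section \ref{sec:lf} with the general case; Theorems \ref{main} and
\ref{bounds} are deduced at the end of the latter. Section \ref{sec:appl}
contains a triangulation theorem, an algebraicity criterion for automorphism
groups, and the counterexamples.

\section{General algebras}\label{sec:red}
We use Goldie's theorems as presented in \cite{GW04}, and the following facts
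from \cite[Chapters~3--5]{KL00}. The Gelfand--Kirillov dimension does not
increase on passing to subalgebras, quotients, or matrix algebras. A domain of
finite Gelfand--Kirillov dimension satisfies both Ore conditions, so its
modules have a well-defined additive rank.

For a set $S$ of operators on a space $W$, we let $W^S$ be their common
kernel. The action of a Lie algebra $\fn$ on $W$ is called \emph{unipotent}
if, for every finite $S\subset\fn$ and every $w\in W$, all sufficiently long
products of elements of $S$ kill $w$. Then every nonzero $S$-stable subspace
meets $W^S$ nontrivially.

\subsection{Jordan decomposition and gradings}
The generalized eigenspaces of a locally finite derivation $\p$ form a grading
of $A$. Hence both terms of its Jordan decomposition
$\p=\p_{\mathrm s}+\p_{\mathrm n}$ are derivations. A subalgebra
$\ft\subset\Der(A)$ is \emph{toral} if it consists of commuting diagonalizable
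derivations. If $\dim\ft<\infty$, then
$A=\bigoplus_{\lambda\in\Lambda}A_\lambda$, where $\Lambda\subset\ft^*$ is the
group generated by the weights. The group $T=\Hom(\Lambda,\kk^*)$ acts
faithfully on $A$ by automorphisms, and a subspace is graded if and only if it
is $T$-stable.

\begin{lem}\label{lem:stable}
An ideal of $A$ with a finite $\Aut(A)$-orbit is stable under every locally
finite derivation $\p$.
\end{lem}
\begin{proof}
Take $\ft=\kk\p_{\mathrm s}$. Since $\Lambda$ is torsion-free, $T$ is
divisible, and so is $\exp(\kk\p_{\mathrm n})$. These groups have no proper
subgroups of finite index, hence they preserve the ideal. Therefore
$\p_{\mathrm s}$ and $\p_{\mathrm n}$ preserve it.
\end{proof}

We say that $A$ is \emph{finitely determined} if it has a finite subset $X$
such that derivations and automorphisms of $A$ are determined by their values
on $X$; cf.\ the derivation-finite algebras of \cite{CDR26}. Finitely
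generated algebras have this property.

\begin{lem}\label{lem:ad}
Let $A$ be finitely determined.
\begin{itemize}
\item[$(a)$] If $\p$ is locally finite, then $\ad_\p$ is locally finite on
$\Der(A)$, with Jordan decomposition
$\ad_{\p_{\mathrm s}}+\ad_{\p_{\mathrm n}}$. In particular,
$\ad_{\p_{\mathrm s}}$ preserves every $\ad_\p$-stable subspace.
\item[$(b)$] If $\ft$ is toral and finite-dimensional, then $\Lambda$ is a
free abelian group of finite rank $\ge\dim\ft$, and $\Der(A)$ is
$\Lambda$-graded.
\end{itemize}
\end{lem}
\begin{proof}
Choose a finite-dimensional subspace $U\supset X$ stable under $\p$ (resp.\
$\ft$). The restriction map $\Der(A)\to\Hom(U,A)$ is injective and commutes
with the actions of $\p_{\mathrm s}$ and $\p_{\mathrm n}$ (resp.\ $\ft$). This
gives (a) and the grading in (b). An element of $T$ acting trivially on $U$ is
trivial, so the weights of $U$ generate $\Lambda$. Finally, $\Lambda$ spans
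$\ft^*$ over $\kk$.
\end{proof}

\subsection{First reduction}
It is enough to find a solvable ideal of finite codimension in $\fh$. This is
essentially known, see \cite{CDR26} and \cite[Section~3]{Bel26}.

\begin{lem}\label{lem:solv}
Let $A$ be finitely determined, and let $\fh\subset\Der(A)$ be a Lie
subalgebra consisting of locally finite derivations.
\begin{itemize}
\item[$(a)$] If $\fh$ has a solvable ideal of finite codimension, then every
finitely generated subalgebra $\ff\subset\fh$ is finite-dimensional and
locally finite.
\item[$(b)$] If $\fh$ is solvable, then its locally nilpotent elements form an
ideal $\fh_\lnd\supset[\fh,\fh]$, which acts unipotently on $A$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that a basis of a finite-dimensional Lie algebra acts on a module by
locally finite operators. By the Poincar\'e--Birkhoff--Witt theorem, all
finitely generated submodules are then finite-dimensional.

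Let $\fa$ be an ideal of finite codimension in $\ff$. It is finitely generated
as an ideal, because $\ff/\fa$ is finitely presented. By the preceding remark
and Lemma \ref{lem:ad}(a), the $\ff/\fa$-module $\fa/[\fa,\fa]$ is
finite-dimensional. So every derived ideal of $\fa$ has finite codimension in
$\ff$. Taking $\fa$ solvable we get $\dim\ff<\infty$. The same remark, applied
to $A$, completes the proof of (a). For (b), apply Lie's theorem to the
finite-dimensional $\ff$-submodules of $A$.
\end{proof}

\subsection{Second reduction}
\begin{defi}\label{def:adm}
Let $D$ be a division $\kk$-algebra and $V$ a right $D$-space of finite
dimension $r$. A subalgebra $A\subset\End_D(V)$ is \emph{admissible of size
$r$} if $\GK A<\infty$, the only $A$-stable $D$-subspaces of $V$ are $0$ and
$V$, and $A$ contains an operator of rank one.
\end{defi}

We do not require $A$ to be finitely generated. The notion is left-right
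symmetric, since $A^{\mathrm{op}}$ is admissible on $V^*=\Hom_D(V,D)$.

\begin{rem}\label{rem:Goldie}
A prime Goldie algebra $A$ of Goldie rank $r$ with $\GK A<\infty$ is
admissible of size $r$ in its quotient ring $Q=\End_D(V)$. Indeed, an
$A$-stable subspace is also stable under the inverses of regular elements,
hence under $Q$. Clearing the denominator of a rank one operator in $Q$ gives
a rank one operator in $A$.
\end{rem}

\begin{prop}\label{prop:red}
Let $A$ and $\fh$ be as in Theorem \ref{main}. There are finitely many
finitely determined admissible algebras $E_i$ and Lie algebra homomorphisms
$\pi_i\colon\fh\to\Der(E_i)$ such that each $\pi_i(\fh)$ consists of locally
finite derivations, and the $\fh$-module $A$ has a finite filtration each of
whose factors embeds in one of the $E_i$.
\end{prop}
\begin{proof}
If $A$ is semiprime Goldie, it has finitely many minimal primes $P_i$, their
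intersection is zero, and the $A/P_i$ are prime Goldie
\cite[Chapter~7]{GW04}. By Lemma \ref{lem:stable} we can take $E_i=A/P_i$.

Let $A\neq0$ be noetherian. By noetherian induction, it suffices to embed one
nonzero $\fh$-stable ideal of $A$ in an algebra $E$ of the required kind.
Choose $P$ maximal among the right annihilators of nonzero ideals, and let
$I\neq0$ be its left annihilator. Then $P$ is prime. If $P_1,\dots,P_m$ are
distinct choices, then $I_1\cap(I_2+\dots+I_m)$ is killed by $P_1$ and by
$P_2\cdots P_m\not\subset P_1$, hence is zero. Thus the sum of the $I_j$ is
direct, and there are only finitely many choices for $P$. By
Lemma \ref{lem:stable}, $P$ and $I$ are $\fh$-stable.

Put $B=A/P$. The torsion submodule of the right $B$-module $I$ is an ideal of
$A$. Being finitely generated on the left, it is killed on the right by a
single regular element of $B$. By the maximality of $P$ it is zero. So
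$W=I\oplus B$ is a finitely generated torsion-free $B$-module, and it embeds
in a free module \cite[Proposition~7.19]{GW04}.

Let $E=\End_B(W)$, and let $e\in E$ be the projection onto $B$. Then $eEe=B$
and $Ee\cong W$. The left annihilator of $Ee$ in $E$ is zero. Hence
derivations and automorphisms of $E$ are determined by their values on $e$, on
generators of the algebra $B$, and on generators of the module $W$. So $E$ is
finitely determined. Being a subquotient of a matrix algebra over $B$, it has
finite Gelfand--Kirillov dimension.

Let $Q=\End_D(V)$ be the quotient ring of $B$. The algebra $E$ acts faithfully
on the finite-dimensional $D$-space $V'=W\otimes_BV$, which contains $V=eV'$.
The subring $eEe$ supplies an operator of rank one. As $V$ is flat over $B$,
the maps $V'\to V$ induced by $\Hom_B(W,B)$ separate points. So a nonzero
$E$-stable subspace meets $V$ nontrivially, hence contains $V$, and hence
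contains $EV=V'$. Thus $E$ is admissible.

Finally, $\fh$ acts on $W$, and it acts on $E$ by the derivations
$\varphi\mapsto\p\varphi-\varphi\p$. These are locally finite, because $E$
embeds in $\Hom_\kk(U,W)$ for a finite-dimensional $\p$-stable subspace $U$
generating $W$. The inclusion $I\subset W\cong Ee\subset E$ is
$\fh$-equivariant.
\end{proof}

\section{Case of locally nilpotent derivations}\label{sec:lnd}
In this section we prove an analogue of Engel's theorem. For later use we
allow a central toral subalgebra.

\begin{thm}\label{thm:Engel}
Let $A$ be a finitely determined admissible algebra, and let
$\fg\subset\Der(A)$ be a Lie subalgebra consisting of locally finite
derivations. Suppose that $\fg$ has a central toral subalgebra $\ft$ such that
$\p_{\mathrm s}\in\ft$ for all $\p\in\fg$. Then $\fg$ is solvable and
$\fg=\ft\oplus\fg_\lnd$. In particular, every Lie algebra consisting of
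locally nilpotent derivations of $A$ is solvable.
\end{thm}

The point is to show that a proper solvable subalgebra containing $\ft$ is
smaller than its normalizer. As it need not be finitely generated, we have to
produce vectors killed by infinitely many derivations at once.

\begin{defi}
A module $W$ over a Lie algebra $\fn$ is \emph{hypercentral} if every nonzero
quotient of $W$ contains a nonzero vector killed by $\fn$.
\end{defi}

Quotients of hypercentral modules are hypercentral, and so is a module with an
exhaustive ascending filtration $0=W_0\subset W_1\subset\cdots$ whose factors
are hypercentral. The same holds for submodules. Indeed, given submodules
$U'\subsetneq U\subset W$, choose a submodule $W'$ maximal with
$W'\cap U=U'$. Then $U/U'$ meets every nonzero submodule of $W/W'$, so it
contains every line of $W/W'$ killed by $\fn$.

\subsection{Modules over domains}
In this subsection $B$ is a domain with $\GK B<\infty$, not necessarily
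finitely generated. The next lemma is a standard growth estimate.

\begin{lem}\label{lem:drop}
Let $\p$ be a locally finite derivation of $B$, and let $B'$ be a subalgebra
with $\p(B')\neq0$. Then $\GK(B'\cap\ker\p)\le\GK B'-1$. Hence the subalgebras
$B^S$, where $S$ runs over all sets of locally finite derivations, satisfy
both chain conditions.
\end{lem}
\begin{proof}
Choose $b\in B'$ with $\p b\neq0$. If $\p_{\mathrm n}b\neq0$, put
$\deg x=\max\{j\mid\p_{\mathrm n}^jx\neq0\}$ for $x\neq0$. Otherwise $b$ has a
component of nonzero $\p_{\mathrm s}$-weight. Order the group $(\kk,+)$ so
that this weight is positive, and let $\deg x$ be the largest weight occurring
in $x$. In both cases $\deg$ is additive on products and vanishes on
$\ker\p\setminus\{0\}$, while $\deg b>0$. So the sum $\sum_i(\ker\p)b^i$ is
direct. For a finite-dimensional subspace $U\subset B'\cap\ker\p$ containing
$1$ we get
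\[\dim(U+\kk b)^{2m}\ge(m+1)\dim U^m,\]
and the lemma follows.
\end{proof}

By an \emph{$\fn$-pair} $(B,M)$ we mean a torsion-free right $B$-module $M$ of
finite rank, together with unipotent actions of a Lie algebra $\fn$ on $B$ (by
derivations) and on $M$ such that $\p(mb)=\p(m)b+m\p(b)$.

\begin{lem}\label{lem:flag}
Let $(B,M)$ be an $\fn$-pair with $M\neq0$.
\begin{itemize}
\item[$(a)$] For finite $S\subset\fn$ we have $\rk_{B^S}M^S\le\rk_BM$.
\item[$(b)$] $M^\fn\neq0$.
\item[$(c)$] There are $\fn$-stable submodules
$0=M_0\subset\dots\subset M_p=M$ with torsion-free factors of rank one, and
elements $m_i\in M_i\setminus M_{i-1}$ with $\fn m_i\subset M_{i-1}$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The $B$-linear relations between $q$ given elements of $M^S$ form an
$S$-stable subspace of $B^q$. If it is nonzero, it contains a nonzero relation
with coefficients in $B^S$.

(b) By Lemma \ref{lem:drop} there are finite sets $S\subset\fn$ with
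$B^S=B^\fn$. Choose one for which the rank of $M^S$ is minimal. For finite
$S'$ with $S\subset S'\subset\fn$, the $B^\fn$-module $M^S/M^{S'}$ is
torsion-free of rank zero, hence zero. Thus $M^\fn=M^S\neq0$.

(c) Take $0\neq m_1\in M^\fn$, and let $M_1/m_1B$ be the torsion submodule of
$M/m_1B$. The formula $\p(m)b=\p(mb)-m\p(b)$ shows that $M_1$ is $\fn$-stable.
Now repeat the argument with $M/M_1$.
\end{proof}

\begin{prop}\label{prop:domain}
Let $(B,M)$ be an $\fn$-pair with $\fn$ solvable, and put
$d=\lfloor\GK B\rfloor$. Then $M$ is hypercentral. The image of $\fn$ in
$\Der(B)$ has derived length at most $d$, and if it is nonzero, it has a
nonzero center.
\end{prop}
\begin{proof}
We use induction on $d$. By Lemma \ref{lem:flag} we may assume that $M$ has
rank one. Since $M^\fn\neq0$, an element of $\fn$ which kills $B$ also kills
$M$. So we may assume that $0\neq\fn\subset\Der(B)$. Then $d\ge1$ by
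Lemma \ref{lem:drop}.

\emph{Step 1. Suppose that $\fn$ has a central element $z\neq0$.} By Lemmas
\ref{lem:drop} and \ref{lem:flag}(a), the inductive hypothesis applies to the
$\fn$-pair $(B^z,M^z)$. The kernels of the powers of $z$ filter $M$, and $z^j$
embeds the factor $\ker z^{j+1}/\ker z^j$ in $M^z$. Hence $M$ is hypercentral.

To bound the derived length, it suffices to show that the kernel $\fk$ of
$\fn\to\Der(B^z)$ is abelian. Choose $s\in B$ with $0\neq z(s)\in B^z$. For
$\p\in\fk$ we have $z(\p s)=\p(zs)=0$. So every $\eta\in[\fk,\fk]$ kills both
$B^z$ and $s$. Let $x\in B$ with $z^{j+1}x=0$. By the Ore condition in $B^z$,
there are $b,b'\in B^z$ with $b\neq0$ and $z^j(xb-s^jb')=0$. Induction on $j$
gives $\eta(x)b=0$. Thus $\eta=0$.

\emph{Step 2. Existence of $z$.} Choose a nonzero abelian ideal
$\fa\subset\fn$ for which $B^\fa$ is maximal, and put
$F=\{s\in B\mid\fa s\subset B^\fa\}$. By Step 1, applied to $\fa$, we have
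$F\neq B^\fa$. Take a finite $S\subset\fa$ with $B^S=B^\fa$. The map
$s\mapsto(\eta s)_{\eta\in S}$ embeds $F/B^\fa$ in a free $B^\fa$-module of
finite rank. So $(B^\fa,F/B^\fa)$ is an $\fn$-pair. By
Lemma \ref{lem:flag}(b) there is $s\in F\setminus B^\fa$ with
$\fn s\subset B^\fa$.

For $\p\in\fn$ and $\eta\in\fa$ we have $[\p,\eta](s)=\p(\eta s)$. Thus
$\eta\mapsto\eta s$ is a homomorphism of $\fn$-modules $\fa\to B^\fa$. Its
kernel is an abelian ideal which kills $B^\fa$ and $s$, so it is zero by the
choice of $\fa$. By induction $B^\fa$ is hypercentral. Hence so is $\fa$, and
$\fa$ contains a nonzero central element of $\fn$.
\end{proof}

\subsection{Operators of rank one}
As in Goldie theory, a rank one operator links an admissible algebra to a
domain.

\begin{nota}\label{not:local}
Let $A\subset\End_D(V)$ be admissible of size $r$. Write a rank one operator
$a\in A$ as $a=vf$, with $v\in V$ and $f\in V^*$, and put
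\[C=C(A,a)=\kk+fAv\subset D,\qquad M=Av\subset V.\]
Then $C$ is a domain, defined up to conjugation in $D$, and $M$ is an
$(A,C)$-bimodule. By irreducibility,
\begin{equation}\label{eq:irr}
Av\ \text{spans}\ V\ \text{over}\ D,\qquad\text{and}\qquad
fAw\neq0\ \text{ for }\ 0\neq w\in V.
\end{equation}
A derivation $\p$ with $\p a=0$ acts on $C$ and $M$ by
\[\p(1)=0,\qquad\p(fxv)=f\p(x)v,\qquad\p(xv)=\p(x)v.\]
This is well defined, since $fxv=0$ means $axa=0$, and $xv=0$ means $xa=0$.
These actions obey the Leibniz rule for all products, and they inherit local
finiteness and unipotence. If $\p$ kills $M$, then $\p(A)M=0$, so $\p=0$.
\end{nota}

\begin{lem}\label{lem:rk1}
In this notation the following hold.
\begin{itemize}
\item[$(a)$] $\GK C\le\GK A$, and $M$ is a torsion-free $C$-module of rank at
most $r$.
\item[$(b)$] Automorphisms of $A$ preserve the set of its rank one operators.
\item[$(c)$] If $a_0+ta_1+\dots+t^ma_m\in\End_D(V)$ has rank at most one for
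all $t\in\kk^*$, then so does $a_m$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The inequality follows from $(fUv)^j=f(Ua)^{j-1}Uv$ for subspaces
$U\subset A$. Let $K\subset D$ be the skew field of fractions of $C$, and let
$m_1,\dots,m_p\in M$ be independent over $C$, hence over $K$. By
\eqref{eq:irr}, no nonzero column in $K^p$ is killed by all the rows
$(fxm_1,\dots,fxm_p)$ with $x\in A$. So these rows span the left $K$-space
$K^p$, and no nonzero column in $D^p$ is killed by all of them. Therefore the
$m_i$ are independent over $D$, and $p\le r$.

(b) It suffices to show that $0\neq b\in A$ has rank one if and only if any
two nonzero right ideals contained in $bA$ intersect nontrivially. Suppose
first that $b$ has rank one, say $b=a$. Such ideals contain elements $ax$ and
$ay$ with $fxv\neq0$ and $fyv\neq0$. Choose $c,c'\in C$ with
$(fxv)c=(fyv)c'\neq0$. Then $vcf,\,vc'f\in A$ and $ax(vcf)=ay(vc'f)\neq0$. If
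$b$ has rank at least two, choose $x,y\in A$ with $bxv$ and $byv$ independent
over $D$. Then the nonzero right ideals $bxaA$ and $byaA$ intersect in zero.

(c) Otherwise, after composing with suitable maps $D^2\to V$ and $V\to D^2$,
we get a monic polynomial over $\Mat_2(D)$ which is singular at every
$t\in\kk^*$. Every such $t$ is an eigenvalue of its companion matrix on
$D^{2m}$. This is absurd, because eigenvectors with distinct central
eigenvalues are independent over $D$.
\end{proof}

\begin{prop}\label{prop:fixed}
Let a solvable Lie algebra $\fn$ act unipotently by derivations on an
admissible algebra $A$. Then $A^\fn$ contains an operator of rank one.
\end{prop}
\begin{proof}
Let $\delta(A)$ be the maximum of $\lfloor\GK C(A,a)\rfloor$ over all $a\in A$
of rank one. We use induction on the pair $(r,\delta(A))$, ordered
lexicographically. The induction is carried out twice, first for abelian $\fn$
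and then in general.

\emph{Case 1. There is a nonzero $\fn$-stable right ideal $R$ with
$W:=RV\neq V$.} Let $A'$ be the image of $\kk+R$ in $\End_D(W)$. An element
$x$ vanishes on $W$ if and only if $xR=0$, so $\fn$ acts on $A'$. For
$0\neq w\in W$, the set $Rw=RAw$ spans $W$. By \eqref{eq:irr}, some product
$xyay'$ with $x\in R$ and $y,y'\in A$ is nonzero on $W$. Hence $A'$ is
admissible of smaller size. By induction, some $x\in\kk+R$ has rank one on $W$
and satisfies $(\fn x)R=0$. Then $xR$ is an $\fn$-stable right ideal.
Replacing $R$ by $xR$, we may assume that $\dim_DW=1$.

Now $A'$ is a domain and $R$ is a torsion-free left $A'$-module. Take
$0\neq a=vf\in R$ and identify $\End_D(W)$ with $D$ by means of $v$. Then
$C(A,a)\subset A'$. By Lemma \ref{lem:rk1}(a) for $A^{\mathrm{op}}$, the left
$C(A,a)$-module $aA$ has rank at most $r$. Choose $y$ with $fyv\neq0$. Left
multiplication by $ay$, which is nonzero in $A'$, maps $R$ into $aA$. So any
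$r+1$ elements of $R$ are dependent over $A'$. By the left-handed version of
Lemma \ref{lem:flag}(b) we have $R^\fn\neq0$, and every nonzero element of $R$
has rank one.

Passing to $A^{\mathrm{op}}$, we also settle the case where a nonzero
$\fn$-stable left ideal kills a nonzero vector of $V$.

\emph{Case 2. There are no such right or left ideals.} If $J\subset A$ is a
nonzero $\fn$-stable subspace, then, looking at $JA$ and $AJ$, we see that
\begin{equation}\label{eq:J}
JV=V,\qquad\text{and}\qquad Jw\neq0\ \text{ for }\ 0\neq w\in V.
\end{equation}
We may assume that $0\neq\fn\subset\Der(A)$. Let $\fa$ be a nonzero abelian
ideal of $\fn$, taken to be a line $\kk z$ if $\fn$ is abelian. The
$\fn$-stable subalgebra $B=A^\fa$ contains an operator of rank one. Indeed, if
$\fa=\kk z$, take the leading coefficient in $t$ of $\exp(tz)(a)$, where $a$
has rank one; see Lemma \ref{lem:rk1}(b),(c). In general, use the abelian case
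of the proposition.

We claim that $B$ is admissible on $V$. Consider a maximal chain of $B$-stable
$D$-subspaces of $V$. The annihilators of its factors are prime ideals of $B$
with product zero. So $B$ has finitely many minimal primes, and some product
of them is zero. They are $\fn$-stable by Lemma \ref{lem:stable}. By
\eqref{eq:J} one of them is zero, that is, $B$ is prime.

Let $J$ be the span of the rank one operators in $B$. It is stable under
$\exp(t\p)$ for all $t\in\kk$ and $\p\in\fn$ by Lemma \ref{lem:rk1}(b), hence
under $\fn$. Let $V_1\neq0$ be a $B$-stable $D$-subspace. By \eqref{eq:J},
some $vf\in B$ is nonzero on $V_1$, so $v\in V_1$. For any rank one operator
$v'f'\in B$, primeness gives $f'Bv\neq0$, so $v'\in V_1$. Thus
$V_1\supset JV=V$, which proves the claim.

Let $a=vf\in B$ have rank one, and let $0\neq\eta\in\fa$. Then $\eta$ acts on
$C(A,a)$ and kills $C(B,a)$. If it killed $C(A,a)$, we would have
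$fB\eta(A)v=0$. By \eqref{eq:irr} for $B$ this gives $\eta(Av)=0$, whence
$\eta=0$, a contradiction. So $\delta(B)<\delta(A)$ by Lemma \ref{lem:drop},
and the inductive hypothesis applies to $B$.
\end{proof}

\subsection{Solvable subalgebras and their normalizers}
\begin{prop}\label{prop:hyper}
Let $A$ be admissible of size $r$, with $d=\lfloor\GK A\rfloor$, and let
$\fn\subset\Der(A)$ be a solvable subalgebra acting unipotently.
\begin{itemize}
\item[$(a)$] The derived length of $\fn$ is at most
$\ell:=d+\lceil\log_2r\rceil$.
\item[$(b)$] The $\fn$-module $A$ is hypercentral.
\item[$(c)$] Every $\ad_\fn$-stable subspace $L\subset\Der(A)$ consisting of
locally finite derivations is a hypercentral $\fn$-module.
\end{itemize}
\end{prop}
\begin{proof}
Choose $a\in A^\fn$ of rank one, and let $C$ and $M$ be as in
Notation \ref{not:local}. Then $(C,M)$ is an $\fn$-pair. Both $C$ and $M$ are
hypercentral by Proposition \ref{prop:domain}. Take $M_i$ and $m_i$,
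$1\le i\le p\le r$, as in Lemma \ref{lem:flag}(c).

(a) The derived ideal $\fn^{(d)}$ kills $C$. It therefore acts $C$-linearly on
$M$ and maps each $M_i$ into $M_{i-1}$. So $\fn^{(d+j)}$ lowers the index $i$
by at least $2^j$. Hence $\fn^{(\ell)}$ kills $M$, and is zero.

(b) Put $A_i=\{x\in A\mid xM_i=0\}$, so that $A_0=A$ and $A_p=0$. The map
$A_{i-1}\to M$, $x\mapsto xm_i$, has kernel $A_i$. It is $\fn$-equivariant
because $\fn m_i\subset M_{i-1}$. So all the factors $A_{i-1}/A_i$ are
hypercentral.

(c) We construct a finite descending filtration of $L$ with factors embedded
in $A$, $C$, or $M$. At each step we have an $\fn$-submodule $K\subset L$ and
an element $u$ with $K(\fn u)=0$. Then the evaluation map $\eta\mapsto\eta(u)$
on $K$ is $\fn$-equivariant, and we replace $K$ by its kernel.

First take $K=L$ and $u=a$. From then on $K$ acts on $C$ and $M$. As long as
$C^K\neq C$, the hypercentrality of $C$ provides $u\in C\setminus C^K$ with
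$\fn u\subset C^K$. The corresponding step strictly enlarges $C^K$. By
Lemma \ref{lem:drop}, after finitely many steps $K$ kills $C$, and so acts
$C$-linearly on $M$. Now take successively $u=m_1,\dots,m_p$. After the step
with $u=m_i$, the subspace $K$ kills $M_i$. In the end $K$ kills $M$, so
$K=0$.
\end{proof}

Together with Lemma \ref{lem:solv}(b), part (a) gives the following.

\begin{cor}\label{cor:length}
If $A$ is admissible and finitely determined, then every solvable Lie algebra
consisting of locally finite derivations of $A$ has derived length at most
$\ell+1$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:Engel}]
By Corollary \ref{cor:length} and Zorn's lemma, $\ft$ lies in a maximal
solvable subalgebra $\fb$ of $\fg$; cf.\ \cite[Proposition~2.2]{Zai26}. For
$\p\in\fb$ we have $\p_{\mathrm n}=\p-\p_{\mathrm s}\in\fb$. Hence
$\fb=\ft\oplus\fb_\lnd$, and $\fb_\lnd$ acts unipotently by
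Lemma \ref{lem:solv}(b). Suppose that $\fb\neq\fg$. By
Proposition \ref{prop:hyper}(c) there is $\eta\in\fg\setminus\fb$ with
$[\fb_\lnd,\eta]\subset\fb$. As $\ft$ is central, $\eta$ normalizes $\fb$. So
$\fb+\kk\eta$ is a larger solvable subalgebra, a contradiction.
\end{proof}

\section{Case of locally finite derivations}\label{sec:lf}
We now establish the admissible case of the main theorem.

\begin{thm}\label{thm:adm}
Let $A$ be a finitely determined admissible algebra of size $r$, with
$d=\lfloor\GK A\rfloor$. Every Lie algebra $\fh$ consisting of locally finite
derivations of $A$ has a solvable ideal $\fn$ consisting of locally nilpotent
derivations such that $\fh/\fn$ is finite-dimensional and reductive of rank at
most $d+r-1$.
\end{thm}

We keep this notation until the theorem is proved.

\subsection{Toral subalgebras}
\begin{lem}\label{lem:toral}
Every toral subalgebra $\ft\subset\Der(A)$ has dimension at most $d+r-1$.
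\end{lem}
\begin{proof}
We may assume that $\dim\ft<\infty$. By Lemma \ref{lem:ad}(b), it suffices to
bound the rank of $\Lambda$. Take an operator $\sum a_\lambda\in A$ of rank
one, and a homomorphism $\varphi\colon\Lambda\to\ZZ$ which is injective on the
weights occurring in it. Apply Lemma \ref{lem:rk1}(b),(c) to
$\sum t^{\varphi(\lambda)}a_\lambda$. We obtain a homogeneous operator
$a=vf\in A_\mu$ of rank one.

For $x\in A_\lambda$, give $fxv$ the degree $\lambda+\mu$ and $xv$ the degree
$\lambda$. This makes $fAv$ a graded ring and $M=Av$ a graded module over it.
Let $\Lambda_0$ be the group generated by the degrees occurring in $fAv$. If
nonzero homogeneous elements $c_1,\dots,c_q\in fAv$ have $\ZZ$-independent
degrees, then the monomials $c_1^{i_1}\cdots c_q^{i_q}$ are linearly
independent. Hence $\rk\Lambda_0\le d$.

Nonzero homogeneous elements of $M$ whose degrees are distinct modulo
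$\Lambda_0$ are independent over $fAv$, and so over $C$. Thus the degrees of
$M$ lie in at most $r$ cosets of $\Lambda_0$. Since $A$ acts faithfully on
$M$, every weight of $A$ is a difference of two such degrees. Therefore
$\rk\Lambda\le d+r-1$.
\end{proof}

\subsection{Weight decomposition and extremal elements}
\begin{conv}\label{conv}
Fix a maximal element $\ft$ among the toral subalgebras of $\Der(A)$ which
normalize $\fh$. Then $\fh=\bigoplus_{\lambda\in\Lambda}\fh_\lambda$. The sum
$\fr$ of all solvable ideals of $\fh$ is solvable by
Corollary \ref{cor:length}. It is $T$-stable, hence graded. The graded Lie
algebra $\bar\fh=\fh/\fr$ has no nonzero solvable ideals.
\end{conv}

\begin{lem}\label{lem:weights}
$(a)$ We have $\fh_0+\ft=\ft\oplus\fn_0$, where $\fn_0$ is a solvable
subalgebra acting unipotently on $A$.

$(b)$ For every homomorphism $\varphi\colon\Lambda\to\ZZ$, the subalgebra
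$\fh^+=\bigoplus_{\varphi(\lambda)>0}\fh_\lambda$ is solvable and acts
unipotently on $A$.
\end{lem}
\begin{proof}
(a) If $\p\in\fh_0$, then $\p_{\mathrm s}$ commutes with $\ft$, and it
normalizes $\fh$ by Lemma \ref{lem:ad}(a). So $\p_{\mathrm s}\in\ft$ by
maximality. For $\tau\in\ft$, the derivation $\p+\tau$ is locally finite with
semisimple part $\p_{\mathrm s}+\tau$. Thus Theorem \ref{thm:Engel} and
Lemma \ref{lem:solv}(b) apply to $\fh_0+\ft$.

(b) Let $\p\in\fh^+$ and $\p x=cx$, where $c\in\kk$ and $x\neq0$. Comparing
the components of lowest $\varphi$-degree, we get $c=0$. Being locally finite,
$\p$ is locally nilpotent. We conclude again by Theorem \ref{thm:Engel} and
Lemma \ref{lem:solv}(b).
\end{proof}

An element $e$ of a Lie algebra $\fj$ is \emph{extremal} if
$[e,[e,\fj]]\subset\kk e$. The idea of finding such special elements at
extreme weights goes back to Zelmanov \cite{Zel83}. We need the following
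result, which rests on the sandwich theorem of Zelmanov and Kostrikin
\cite{ZK90}.

\begin{thm}[{\cite[Theorem~4.1]{CSUW01}}]\label{thm:CSUW}
A Lie algebra over a field of characteristic different from $2$ which is
generated by finitely many extremal elements is finite-dimensional.
\end{thm}

\begin{lem}\label{lem:extremal}
Every nonzero graded ideal $\fc$ of $\bar\fh$ contains a graded ideal $\fj$ of
$\bar\fh$ such that the Lie algebra $\fj$ has a nonzero extremal element.
\end{lem}
\begin{proof}
Let $\varphi$ and $\fh^+$ be as in Lemma \ref{lem:weights}(b). By
Proposition \ref{prop:hyper}(c), the $\fh^+$-module $\fh$ is hypercentral. So
its subquotient $\fc$ contains a nonzero element $u$ killed by $\fh^+$, which
we may take homogeneous. By the Poincar\'e--Birkhoff--Witt theorem, the ideal
generated by $u$ equals
$U\bigl(\bigoplus_{\varphi(\lambda)\le0}\fh_\lambda\bigr)u$. It is graded, and
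$\varphi$ is bounded above on its weights.

Replace $\fc$ by this ideal and repeat, letting $\varphi$ run through a basis
of $\Hom(\Lambda,\ZZ)$ and the opposite elements. We arrive at a nonzero
graded ideal $\fj$ with finitely many weights.

Fix a Euclidean norm on $\Lambda\otimes\mathbb R$, and let $\theta$ be a
weight of $\fj$ of maximal norm. Proposition \ref{prop:hyper}(c), applied to
the $\fn_0$-module $\fh$, gives a nonzero $e\in\fj_\theta$ killed by $\fn_0$.
By Lemma \ref{lem:weights}(a),
\[[e,[e,\fj_{-\theta}]]\subset[e,\bar\fh_0]\subset\kk e.\]
If $\beta\neq-\theta$ is a weight of $\fj$, then
\[|2\theta+\beta|^2=2|\theta|^2-|\beta|^2+2|\theta+\beta|^2>|\theta|^2,\]
and so $[e,[e,\fj_\beta]]=0$. Thus $e$ is extremal in $\fj$.
\end{proof}

\subsection{Semisimple ideals}
By Lemma \ref{lem:solv}(a), every finite-dimensional subalgebra of $\bar\fh$
is the image of a finite-dimensional locally finite subalgebra of $\fh$. So,
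by Levi's theorem, a finite-dimensional semisimple subalgebra of $\bar\fh$
lifts to a locally finite subalgebra of $\fh$. A Cartan subalgebra of the lift
is toral, and Lemma \ref{lem:toral} bounds its dimension. Hence
\emph{the finite-dimensional semisimple subalgebras of $\bar\fh$ have bounded
dimension}.

\begin{lem}\label{lem:ss}
Every nonzero graded ideal of $\bar\fh$ contains a nonzero finite-dimensional
semisimple graded ideal of $\bar\fh$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:weights}, the elements $\p$ of $\fn_0$ and of $\fh_\lambda$,
$\lambda\neq0$, are locally nilpotent. Let $\Gamma\subset\Aut(\bar\fh)$ be
generated by $T$ and the corresponding automorphisms $\exp(\ad_\p)$. A
subspace of $\bar\fh$ is $\Gamma$-stable if and only if it is stable under
$\fh+\ft$, that is, if and only if it is a graded ideal.

Take $\fj$ as in Lemma \ref{lem:extremal}, and let $\fe\neq0$ be the
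subalgebra generated by all extremal elements of $\fj$. It is $\Gamma$-stable,
hence a graded ideal of $\bar\fh$. By Theorem \ref{thm:CSUW}, its finitely
generated subalgebras are finite-dimensional.

Choose a finite-dimensional semisimple subalgebra $\fs\subset\fe$, possibly
zero, of maximal dimension. Let $\ff$ run over the finite-dimensional
subalgebras with $\fs\subset\ff\subset\fe$. Then $\ff=\fs\oplus\rad\ff$. If
$\ff\subset\ff'$, then $\ff$ maps onto $\ff'/\rad\ff'$, so
$\rad\ff\subset\rad\ff'$. The preimages of these radicals in $\fh$ are
solvable, so their derived lengths are bounded by
Corollary \ref{cor:length}. Thus $\fq=\bigcup\rad\ff$ is a solvable ideal of
$\fe$, and $\fe=\fs\oplus\fq$. Being the largest solvable ideal of $\fe$, it
is $\Gamma$-stable, hence an ideal of $\bar\fh$. Therefore $\fq=0$ and
$\fe=\fs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adm}]
Let $\fs$ be a finite-dimensional semisimple graded ideal of $\bar\fh$ of
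maximal dimension. All derivations of $\fs$ are inner, so
$\bar\fh=\fs\oplus\fc$, where the centralizer $\fc$ of $\fs$ is a graded
ideal. Lemma \ref{lem:ss} forces $\fc=0$. So $\fr$ has finite codimension, and
Lemma \ref{lem:solv}(a) applies to $\fh$.

Put $\fn=\fr_\lnd$. Elements $\p\in\fh$ and $\eta\in\fr$ generate a
finite-dimensional locally finite subalgebra $\ff$, and $\eta\in\rad\ff$. The
ideal $[\ff,\rad\ff]$ acts nilpotently on every finite-dimensional
$\ff$-module. Hence $[\fh,\fr]\subset\fn$. So $\fn$ is an ideal of $\fh$, and
$\fh/\fn$ is a central extension of $\fs$. It splits as $\fs\times\fz$, where
$\fz=\fr/\fn$.

Let $\fa$ be the product of a Cartan subalgebra of $\fs$ and a
finite-dimensional subspace of $\fz$. It remains to show that
$\dim\fa\le d+r-1$. The abelian algebra $\fa$ is the image of a
finite-dimensional subalgebra of $\fh$, hence also of a Cartan subalgebra
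$\fk$ of the latter. As $\fk$ is nilpotent and locally finite, $A$ is the sum
of its generalized weight spaces. So $\p\mapsto\p_{\mathrm s}$ is a linear map
from $\fk$ onto a toral subalgebra. If $\p_{\mathrm s}=0$, then the image of
$\p$ in $\fs$ is both nilpotent and semisimple, whence $\p\in\fr_\lnd=\fn$.
Thus $\fa$ is a quotient of this toral subalgebra, and
Lemma \ref{lem:toral} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\pi_i\colon\fh\to\Der(E_i)$ as in Proposition \ref{prop:red}, and let
$\fn_i\subset\pi_i(\fh)$ be the ideals given by Theorem \ref{thm:adm}. Put
$\fn=\bigcap_i\pi_i^{-1}(\fn_i)$. Its elements are locally nilpotent on the
factors of a finite filtration of $A$, hence on $A$. The common kernel of the
$\pi_i$ kills these factors, so it is nilpotent. Therefore $\fn$ is solvable.

The Lie algebra $\fh/\fn$ is a subdirect product of finitely many
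finite-dimensional reductive Lie algebras. Its radical maps into the center of
each factor, so $\fh/\fn$ is reductive. The remaining assertions follow from
Lemma \ref{lem:solv}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
By Remark \ref{rem:Goldie}, $A$ is admissible of size $r$. Part (a) follows
from Theorem \ref{thm:Engel}, Lemma \ref{lem:solv}(b), and
Proposition \ref{prop:hyper}(a). Part (b) is Theorem \ref{thm:adm}.

For sharpness let $A=\Mat_r(\kk[x_1,\dots,x_d])$. The derivations
$x_i\,\p/\p x_i$ and the inner derivations given by constant diagonal matrices
span a toral subalgebra of dimension $d+r-1$. Next, let
$\fu=\bigoplus_i\kk[x_1,\dots,x_{i-1}]\,\p/\p x_i$, and let $\fq$ consist of
the inner derivations given by strictly upper triangular matrices in $A$.
These Lie algebras have derived lengths $d$ and $\lceil\log_2r\rceil$, and
$\fh=\fu\ltimes\fq$ consists of locally nilpotent derivations. For $j<d$ we
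have $\p/\p x_d\in\fu^{(j)}$, so $[\fu^{(j)},\fq]=\fq$. Hence
$\fh^{(j)}=\fu^{(j)}\ltimes\fq$ for $j\le d$, and $\fh$ has derived length
$d+\lceil\log_2r\rceil$.
\end{proof}

\section{Applications and examples}\label{sec:appl}
\subsection{Triangular subalgebras}
For polynomial rings the next corollary is due to Skutin \cite{Sku21}.

\begin{cor}
Let $A$ be a finitely generated domain with $\GK A<\infty$, and let $\fh$ be a
Lie algebra consisting of locally nilpotent derivations of $A$, with
$A^\fh=\kk$. Then there is a chain of differential operator rings
\[\kk=A_0\subset\dots\subset A_m=A,\qquad A_i=A_{i-1}[x_i;\delta_i],\]
such that $\fh x_i\subset A_{i-1}$ for all $i$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:Engel} and Lemma \ref{lem:solv}(b), $\fh$ is solvable and
acts unipotently. Keeping these two properties, we drop the finite generation
of $A$ and use induction on $\lfloor\GK A\rfloor$. If the action is trivial,
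then $A=\kk$. Otherwise, by Proposition \ref{prop:domain}, the image of $\fh$
in $\Der(A)$ has a central element $z\neq0$, and the submodule $z(A)$ meets
$A^\fh=\kk$ nontrivially. So $z(x)=1$ for some $x\in A$.

If $z^{j+1}b=0$, then $z^j$ kills $b-x^jz^j(b)/j!$. It follows that
$A=\bigoplus_jx^jA^z$. Moreover, $[x,A^z]\subset A^z$ and $\fh x\subset A^z$.
By Lemma \ref{lem:drop}, the inductive hypothesis applies to $A^z$.
\end{proof}

\subsection{Algebraically generated groups}
For commutative algebras, the equivalence of (i) and (ii) below is proved in
\cite{Bel26} by means of \cite[Theorem~A]{KZ24}.

\begin{cor}
Let $A$ be as in Theorem \ref{main}, and let $G_1,\dots,G_m\subset\Aut(A)$ be
connected linear algebraic groups acting rationally on $A$. Let $G$ be the
group generated by the $G_i$, and $\fg\subset\Der(A)$ the Lie algebra
generated by the $\Lie(G_i)$. The following are equivalent:
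\begin{itemize}
\item[(i)] $G$ is a linear algebraic group acting rationally on $A$;
\item[(ii)] $\fg$ consists of locally finite derivations.
\end{itemize}
If $\kk$ is uncountable, they are also equivalent to:
\begin{itemize}
\item[(iii)] every element of $G$ is a locally finite operator on $A$.
\end{itemize}
\end{cor}
\begin{proof}
A subspace of $A$ is $G$-stable if and only if it is $\fg$-stable. So (i)
implies (ii) and (iii). Under (ii), Theorem \ref{main} provides a
finite-dimensional $G$-stable subspace $U$ generating $A$. Then
$G\subset\mathrm{GL}(U)$ is generated by closed connected subgroups. Hence it
is closed, and (i) holds.

Assume (iii), with $\kk$ uncountable. Each $G_i$ acts rationally on $\Der(A)$.
So the span of the spaces $\Ad_g\Lie(G_i)$, $g\in G$, is $\ad_\fg$-stable and
contains $\fg$. Write $\p\in\fg$ as $\sum_j\Ad_{g_j}\eta_j$, with
$\eta_j\in\Lie(G_{i_j})$. Choose a smooth irreducible curve $Z$ and a morphism
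$(\gamma_j)\colon Z\to\prod_jG_{i_j}$ which sends a point $z_0$ to the
identity, with derivative $(\eta_j)$ in a local parameter $t$ at $z_0$. Then
\[g(z):=\prod\nolimits_jg_j\gamma_j(z)g_j^{-1}=1+t\p+O(t^2).\]
Fix $x\in A$. The points $z$ at which $x,g(z)x,\dots,g(z)^qx$ are linearly
dependent form a closed set $Z_q$. By (iii) these sets cover the uncountable
curve $Z$, so $Z=Z_q$ for some $q$. The vectors $t^{-i}(g(z)-1)^ix$,
$0\le i\le q$, are therefore dependent for general $z$. Specializing to $z_0$,
we see that $x,\p x,\dots,\p^qx$ are dependent. This proves (ii).
\end{proof}

\subsection{Counterexamples}
\begin{exa}\label{exa:nil}
Let $R$ be a finitely generated infinite-dimensional nil algebra without unit;
such algebras exist by Golod \cite{Gol64}. Let $\fg\subset R$ be the Lie
algebra generated by a finite generating set $X$ of $R$. Then
$\dim\fg=\infty$, since otherwise $R$ would be finite-dimensional by the
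Poincar\'e--Birkhoff--Witt theorem. For every $x\in\fg$ the operator $\ad_x$
is nilpotent on $R$.

Let $A$ be either $\kk\oplus R$ or the domain $U(\fg)$. Both are finitely
generated. The inner derivations of $A$ given by $\fg$ form a finitely
generated Lie algebra of locally nilpotent derivations. It is not weakly
locally finite, because the submodule generated by $X$ is $\fg$. So
Question \ref{ques} has a negative answer for both algebras.

If $\kk$ is countable, then by Lenagan and Smoktunowicz \cite{LS07} one can
choose $R$ with $\GK(\kk\oplus R)<\infty$. Thus the noetherian or Goldie
hypothesis cannot be removed from Theorem \ref{main}. For this choice $\fg$
has polynomially bounded growth, so $U(\fg)$ has subexponential growth
\cite{Smi76}. Thus, even for domains, the condition $\GK A<\infty$ cannot be
weakened to subexponential growth.
\end{exa}

\end{document}
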